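\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\title{A short proof of the decomposition of $L_{F_4}(-\frac{5}{2},0)$
with respect to $B_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bo}{\bar{\omega}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hspace{1em}$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $L_B(-\frac52,0)$ and $L_F(-\frac52,0)$ denote the simple affine vertex
operator algebras of types $B_4$ and $F_4$ at level $-\frac52$. By a theorem
of Per\v{s}e, the first is conformally embedded in the second, and the second
is the direct sum of the two irreducible modules of the first. We prove this
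theorem from the Sugawara construction alone. The conformal weight of a
singular vector can be computed both from $B_4$ and from its subalgebra
$D_4$, and the two results agree only for the zero weight and the spin
weight. We also derive a single formula for the decompositions of irreducible
weak $L_F(-\frac52,0)$-modules from the category $\mathcal O$.
\end{abstract}

\section{Introduction}

The simple Lie algebra $\g_F$ of type $F_4$ is obtained from its subalgebra
$\g_B$ of type $B_4$ by adjoining the spin module:
\[
\g_F\cong \g_B\oplus V_B(\bo_4).
\]
Per\v{s}e found that the associated simple vertex operator algebras of level
$-\frac52$ are related in the same way. His main result
\cite[Theorems 5.2 and 5.4]{P2} says that $L_B(-\frac52,0)$ embeds in
$L_F(-\frac52,0)$, that their conformal vectors coincide, and that
\begin{equation}\label{rel.main}
L_F(-\tfrac52,0)\cong L_B(-\tfrac52,0)\oplus L_B(-\tfrac52,\bo_4),
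\end{equation}
the two summands being the only irreducible $L_B(-\frac52,0)$-modules.

The proof in \cite{P2} starts from the theory of admissible weights
\cite{KW} and from explicit singular vectors which generate the maximal
ideals. It then applies the classification and complete reducibility of
$L_B(-\frac52,0)$-modules established in \cite{P1}. Explicit singular vectors
were used again in \cite{P3} to show that the subalgebra $\g_D\subset\g_B$ of
type $D_4$ gives the same conformal vector.

A shorter approach to results of this kind is due to Adamovi\'c and
Per\v{s}e \cite{AP}; see also \cite{AKMPP1} and \cite[Section 3.5]{KMPX} for
the question of which conformal embeddings have finite decompositions. In
\cite[Section 2]{AP} the equality of conformal vectors is reduced to a
Casimir eigenvalue. In \cite[Section 3]{AP} a decomposition is obtained in
four further steps: one decomposes tensor products, excludes singular vectors
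for the unwanted summands, applies a fusion rules argument, and deduces
irreducibility from the orbifold theory of \cite{DM}. For the pair
$\g_B\subset\g_F$, the five summands of $V_B(\bo_4)\otimes V_B(\bo_4)$
correspond to the conformal weights $0,\frac89,\frac{14}9,2,\frac{20}9$. The
fourth is an integer, so its exclusion needs a separate argument. This method
does not classify the irreducible modules.

In this paper we keep the Casimir computation of \cite{AP}, which we
reproduce, and avoid the four further steps. The idea is to use $\g_D$,
although it does not appear in (\ref{rel.main}). A singular vector for
$\hat\g_B$ of weight $\mu$ is also singular for $\hat\g_D$, so there are two
formulas for its conformal weight. In the usual coordinates, their equality
reads
\[
\sum_{i=1}^4\mu_i(2\mu_i-1)+6(\mu_1-\mu_4)+2(\mu_2-\mu_3)=0.
\]
For dominant integral $\mu$ every term is nonnegative, whence $\mu=0$ or
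$\mu=\bo_4$. This one observation gives the simplicity of the subalgebra
generated by $\g_B$, the decomposition (\ref{rel.main}), and the list of
irreducible modules.

Sections \ref{sect.prelim}--\ref{sect.main} contain the complete proof. In
Section \ref{sect.O}, which is a supplement, we recover the decompositions of
\cite[Theorem 7.3]{P2}. We do not revisit the results of \cite{P2} on higher
levels, or on classification and semisimplicity in the category $\mathcal O$.

\section{Affine vertex operator algebras}\label{sect.prelim}

Here we list the standard facts used in the proof (cf. \cite{FZ,K,LL}).

Let $\g$ be a simple Lie algebra with triangular decomposition
$\mathfrak n_-\oplus\h\oplus\mathfrak n_+$, Weyl vector $\rho$ and dual
Coxeter number $h^\vee$. Normalize the invariant form so that long roots have
square length $2$, and let $\{a^i\}$ be an orthonormal basis of $\g$. The
Casimir element $C=\sum_i(a^i)^2$ acts by $(\mu,\mu+2\rho)$ on a highest
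weight module of highest weight $\mu$, and by $2h^\vee$ on $\g$.

On a module of level $k$ for the affine Lie algebra $\hat\g$ we have
\[
[x(m),y(n)]=[x,y](m+n)+m\delta_{m+n,0}\,k\,(x,y),\qquad x,y\in\g.
\]
Weights are always taken with respect to $\h$. A {\it singular vector} is a
nonzero weight vector annihilated by $\mathfrak n_+(0)$ and by $\g(n)$ for
all $n>0$. Let $L(k,\mu)$ be the unique irreducible $\hat\g$-module of level
$k$ having a singular vector of weight $\mu$. Under $\g$ this vector
generates the irreducible highest weight module $V(\mu)$.

For $k\ne-h^\vee$, the vacuum module $N(k,0)$ and its nonzero quotients,
among them $L(k,0)$, are vertex operator algebras with conformal vector
\begin{equation}\label{rel.sug}
\omega=\frac1\kappa\sum_i a^i(-1)^2\vac,\qquad \kappa=2(k+h^\vee).
\end{equation}
The corresponding operator $L(0)$ is
$\frac1\kappa\sum_i\big(a^i(0)^2+2\sum_{n>0}a^i(-n)a^i(n)\big)$. Hence a
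singular vector $v$ of weight $\mu$ satisfies
\begin{equation}\label{rel.weight}
L(0)v=\frac{(\mu,\mu+2\rho)}{\kappa}\,v.
\end{equation}

Let $W$ be a nonzero quotient of $N(k,0)$. As in \cite{P2}, a
{\it $W$-module} is a weak module $M$ which is the direct sum of
finite-dimensional $L(0)$-eigenspaces $M_{(r)}$, $r\in\C$, such that for each
$r$ we have $M_{(r-n)}=0$ for all large integers $n$. Its submodules are the
same as its $\hat\g$-submodules. Every nonzero $W$-module $M$ contains a
singular vector. Indeed, choose $r$ such that $M_{(r)}\neq0$ and
$M_{(r-n)}=0$ for all integers $n>0$, and take a highest weight vector of the
$\g$-module $M_{(r)}$.

Finally, $L(k,0)_{(0)}=\C\vac$. If $k\neq0$, then $x\mapsto x(-1)\vac$
identifies $\g$ with $L(k,0)_{(1)}$, because $y(1)x(-1)\vac=k(x,y)\vac$.

\section{Simple Lie algebras of type $D_4$, $B_4$ and $F_4$}
\label{sect.simple}

From now on $k=-\frac52$. Let $\epsilon_1,\dots,\epsilon_4$ be orthonormal,
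and write $(\mu_1,\dots,\mu_4)$ for $\sum_i\mu_i\epsilon_i$. The root systems
\[
\Delta_D=\{\pm\epsilon_i\pm\epsilon_j\mid i<j\},\quad
\Delta_B=\Delta_D\cup\{\pm\epsilon_i\},\quad
\Delta_F=\Delta_B\cup\{\tfrac12(\pm1,\pm1,\pm1,\pm1)\}
\]
define simple Lie algebras $\g_D\subset\g_B\subset\g_F$ with a common Cartan
subalgebra $\h$. Call a root positive if its first nonzero coordinate is
positive. The three algebras have the same long roots, so the normalized form
of $\g_F$ restricts to those of $\g_B$ and $\g_D$, and restriction preserves
the level. A subscript $X\in\{D,B,F\}$ marks the objects of Section
\ref{sect.prelim} attached to $\g_X$. The dual Coxeter numbers are $6,7,9$,
and
\[
\kappa_D=7,\quad \kappa_B=9,\quad \kappa_F=13,\qquad
2\rho_D=(6,4,2,0),\quad 2\rho_B=(7,5,3,1).
\]
Let $\bo_1,\dots,\bo_4$ be the fundamental weights of $\g_B$. In particular,
$\bo_4=\frac12(1,1,1,1)$.

\begin{lem}\label{l.casimir}
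For $X\in\{D,B,F\}$, let $P_X:\g_F\to\g_X$ be the orthogonal projection, and
let $C_X$ act on $\g_F$ through the adjoint action. Then
\[
C_Xx+2kP_Xx=\kappa_X\,x\qquad\mbox{for all } x\in\g_F.
\]
\end{lem}
\pf For $x\in\g_X$ this is the definition of $\kappa_X$. It remains to show
that $C_X$ acts by $\kappa_X$ on each irreducible summand of $\g_X^\perp$.
The highest weight $\mu$ of such a summand lies in
$\Delta_F\setminus\Delta_X$ and is dominant for $\g_X$. If $X=B$, then
$\mu=\bo_4$, and $(\mu,\mu+2\rho_B)=1+8=9$. If $X=D$, then $\mu$ is
$(1,0,0,0)$ or $\frac12(1,1,1,\pm1)$, and $(\mu,\mu+2\rho_D)=1+6=7$. \epf

\section{Vertex operator algebra $L_F(-\frac52,0)$ as an extension of
$L_B(-\frac52,0)$}\label{sect.main}

In this section we prove the main theorem. Put $V=L_F(k,0)$, and regard the
vectors $\omega_D,\omega_B,\omega_F$ given by (\ref{rel.sug}) as elements of
$V$. The first lemma is known from \cite{P2,P3}, and its proof is the one in
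\cite[Section 2]{AP}.

\begin{lem}\label{l.conf}
In $V$ we have $\omega_D=\omega_B=\omega_F$.
\end{lem}
\pf For $x,a\in\g_F$ the commutation relations give
\[
x(1)a(-1)^2\vac=\big([a,[a,x]]+2k(x,a)a\big)(-1)\vac .
\]
Sum over an orthonormal basis of $\g_X$. By Lemma \ref{l.casimir}, the result
is $x(1)\omega_X=x(-1)\vac$ for each $X$. So
$u=\omega_X-\omega_F\in V_{(2)}$ is annihilated by $\g_F(1)$. Since
$[\g_F,\g_F]=\g_F$, it is annihilated by $\g_F(n)$ for all $n>0$. By the
Poincar\'e--Birkhoff--Witt theorem, the $\hat\g_F$-submodule generated by $u$
lies in $\bigoplus_{n\ge2}V_{(n)}$. As $V$ is irreducible, $u=0$. \epf

Let $W$ be the image of the natural homomorphism of vertex algebras
$N_B(k,0)\to V$. We do not yet know that $W$ is simple. By Lemma
\ref{l.conf}, $V$ is a $W$-module, and the relation $\omega_D=\omega_B$ holds
in $W$.

\begin{lem}\label{l.key}
Let $v$ be a singular vector for $\hat\g_B$ of weight $\mu$ in a $W$-module
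$M$. Then either $\mu=0$ and $v\in M_{(0)}$, or $\mu=\bo_4$ and
$v\in M_{(1)}$.
\end{lem}
\pf The vector $v$ is also singular for $\hat\g_D$. Since
$\omega_D=\omega_B$, relation (\ref{rel.weight}) applied to both algebras
gives
\begin{equation}\label{rel.two}
L(0)v=\frac{(\mu,\mu+2\rho_D)}{7}\,v=\frac{(\mu,\mu+2\rho_B)}{9}\,v.
\end{equation}
Therefore
\begin{align}
0&=9(\mu,\mu+2\rho_D)-7(\mu,\mu+2\rho_B)\nonumber\\
&=2(\mu,\mu)+5\mu_1+\mu_2-3\mu_3-7\mu_4\nonumber\\
&=\sum_{i=1}^4\mu_i(2\mu_i-1)+6(\mu_1-\mu_4)+2(\mu_2-\mu_3).\label{rel.key}
\end{align}
The $L(0)$-eigenspace containing $v$ is a finite-dimensional $\g_B$-module,
so $\mu$ is dominant integral. Thus $\mu_1\ge\mu_2\ge\mu_3\ge\mu_4\ge0$ and
$2\mu_i\in\Z$. All terms in (\ref{rel.key}) are then nonnegative, and so they
all vanish. It follows that $\mu_1=\mu_2=\mu_3=\mu_4\in\{0,\frac12\}$. The
corresponding eigenvalues in (\ref{rel.two}) are $0$ and $1$. \epf

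\begin{thm}\label{t.main}
\begin{enumerate}
\item[(1)] The vertex subalgebra of $L_F(-\frac52,0)$ generated by $\g_B$ is
isomorphic to $L_B(-\frac52,0)$, and its conformal vector is that of
$L_F(-\frac52,0)$.
\item[(2)] As a module for this subalgebra,
\[
L_F(-\tfrac52,0)\cong L_B(-\tfrac52,0)\oplus L_B(-\tfrac52,\bo_4).
\]
\item[(3)] Every irreducible $L_B(-\frac52,0)$-module is isomorphic to one of
these two summands.
\end{enumerate}
\end{thm}
\pf The weights of $V$ lie in the root lattice $\Z^4\cup(\bo_4+\Z^4)$ of
$\g_F$. For $i=0,1$, let $V^i$ be the sum of the weight spaces of $V$ with
weights in $i\bo_4+\Z^4$. Since $\Delta_B\subset\Z^4$, we obtain a
decomposition of $W$-modules $V=V^0\oplus V^1$.

Fix $i$. For a subquotient $M$ of $V^i$, let $d(M)$ be the multiplicity of
the weight $i\bo_4$ in $M_{(i)}$. From $V_{(0)}=\C\vac$ and
$V_{(1)}\cong\g_F$ we get $d(V^i)=1$. If $M\ne0$, then $M$ contains a
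singular vector for $\hat\g_B$, with weight in $i\bo_4+\Z^4$. By Lemma
\ref{l.key} this vector has weight $i\bo_4$ and lies in $M_{(i)}$, so
$d(M)\ge1$. For any submodule $N\subseteq V^i$ we have
\[
d(N)+d(V^i/N)=d(V^i)=1,
\]
and hence $N=0$ or $N=V^i$. Thus $V^i$ is irreducible and contains a singular
vector of weight $i\bo_4$, that is, $V^i\cong L_B(k,i\bo_4)$.

Since $W$ is a nonzero submodule of $V^0$, it equals $V^0$. So $W$ is the
irreducible quotient $L_B(k,0)$ of $N_B(k,0)$. Together with Lemma
\ref{l.conf}, this proves (1) and (2). Finally, any irreducible $W$-module
contains a singular vector, whose weight is $0$ or $\bo_4$ by Lemma
\ref{l.key}. This proves (3). \epf

\begin{rem}
The other two subalgebras of type $B_4$ considered in \cite{P2} are obtained
from $\g_B$ by the reflections in the roots $\frac12(1,-1,-1,\pm1)$. These
reflections lift to automorphisms of $\g_F$, and hence to automorphisms of
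$V$ fixing $\omega_F$. So Theorem \ref{t.main} holds for all three
subalgebras.
\end{rem}

\section{Decompositions of weak $L_F(-\frac52,0)$-modules from category
$\mathcal O$}\label{sect.O}

An irreducible weak $V$-module from the category $\mathcal O$ has the form
$L_F(k,\lambda)$. In this section we decompose it for $\lambda\ne0$. The
simple roots of $\g_F$ are
\[
\alpha_1=\epsilon_2-\epsilon_3,\quad \alpha_2=\epsilon_3-\epsilon_4,\quad
\alpha_3=\epsilon_4,\quad \alpha_4=\tfrac12(1,-1,-1,-1),
\]
and those of $\g_B$ are $\alpha_1,\alpha_2,\alpha_3$ and
$\epsilon_1-\epsilon_2=\alpha_2+2\alpha_3+2\alpha_4$. Let $e_i,f_i,h_i$ be
Chevalley generators of $\g_F$, acting by their zero modes. We need one more
standard fact: the submodule of a weak $V$-module generated by a vector $w$
is spanned by the vectors $a_nw$ with $a\in V$, $n\in\Z$
(cf. \cite[Proposition 4.5.6]{LL}). Its use below to prove irreducibility
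follows \cite{DM}.

\begin{thm}\label{t.O}
Suppose that $\lambda\neq0$ and that $L_F(-\frac52,\lambda)$ is a weak
$L_F(-\frac52,0)$-module. Let $j$ be the largest index with
$\lambda(h_j)\ne0$, and put $\lambda'=\lambda-(\alpha_j+\dots+\alpha_4)$.
Then
\[
L_F(-\tfrac52,\lambda)\cong
L_B(-\tfrac52,\lambda)\oplus L_B(-\tfrac52,\lambda').
\]
\end{thm}
\pf Write $M=L_F(k,\lambda)=M^0\oplus M^1$, where $M^i$ has weights in
$\lambda+i\bo_4+\Z^4$. The modes of $V^0$ preserve the two summands, and the
modes of $V^1$ interchange them. If $0\ne w\in M^i$, the vectors $a_nw$ with
$a\in V$ span $M$, so those with $a\in V^0=W$ span $M^i$. Thus every nonzero
vector of $M^i$ generates $M^i$ over $\hat\g_B$. The highest weight vector
$v$ of $M$ lies in $M^0$, so $M^0\cong L_B(k,\lambda)$. It remains to find a
singular vector for $\hat\g_B$ of weight $\lambda'$, which will lie in $M^1$.

Put $w_{j-1}=v$ and $w_i=f_iw_{i-1}$ for $j\le i\le4$. Then
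\[
e_iw_i=h_iw_{i-1}=c_iw_{i-1},
\]
where $c_j=\lambda(h_j)$ and $c_i=-\alpha_{i-1}(h_i)$ for $i>j$. All $c_i$
are nonzero, so $w_4$ is a nonzero vector of weight $\lambda'$. It lies in
$V_F(\lambda)$, so $\g_F(n)w_4=0$ for $n>0$.

For $i<j$ we have $e_iw_4=0$, since $e_i$ commutes with $f_j,\dots,f_4$. For
$j\le i\le3$ we have
\[
e_iw_4=c_i\,f_4\cdots f_{i+1}w_{i-1}=0,
\]
since $f_{i+1}$ commutes with $f_j,\dots,f_{i-1}$, and $\lambda(h_{i+1})=0$
implies $f_{i+1}v=0$. Lastly, $\lambda'+\epsilon_1-\epsilon_2$ is not a
weight of $V_F(\lambda)$, because $\alpha_4$ has coefficient $1$ in
$\lambda'+\epsilon_1-\epsilon_2-\lambda$. Hence all simple root vectors of
$\g_B$ annihilate $w_4$, and $w_4$ is singular. \epf

\begin{rem}
Let $\omega_1,\dots,\omega_4$ be the fundamental weights of $\g_F$. By
\cite[Theorem 6.4]{P2}, exactly three weights $\lambda$ satisfy the
hypothesis of Theorem \ref{t.O}. For them the formula gives the following
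pairs, which are those of \cite[Theorem 7.3]{P2}:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l}
\lambda & j & \lambda'\\ \hline
-\frac32\omega_1=-\frac32\bo_2 & 1 & -\frac52\bo_2+\bo_4\\
-\frac12\omega_1-\frac12\omega_2=-\frac12(\bo_1+\bo_2+\bo_3) & 2 &
-\frac32\bo_1+\frac12\bo_2-\frac32\bo_3+\bo_4\\
-\frac32\omega_2+\omega_3=-\frac12\bo_1-\frac32\bo_3+\bo_4 & 3 &
-\frac32\bo_1-\frac12\bo_3
\end{array}
\]
\end{rem}

\end{document}
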